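# Dynamical Quantum Phase Transitions during a Linear Quench of the XY Chain: Exact Critical Times and a Speed Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when dynamical quantum phase transitions (DQPTs) occur while the field of the XY chain is being ramped linearly. We first prove that the finite-time zeros of the Landau–Zener survival amplitude form one increasing sequence $(s_n,\mu_n)$ in the plane of time and squared coupling. For a polarized initial state, this gives every critical time and momentum at every quench time $\tau$ and anisotropy $\gamma$. A DQPT occurs during a ramp to $h_f$ if and only if $\gamma^2\tau>\mu_1$ and $h_f<\sqrt{1-\mu_1/(\gamma^2\tau)}-s_1/\sqrt\tau$. A fast ramp therefore has no DQPT, however long it lasts. For a finite initial field, we prove that a speed threshold persists and that each momentum is critical at most once. We also give an exact criterion for an endless ramp to have infinitely many Loschmidt zeros. For slow ramps we classify all the dynamical vortices and count them by a quantization rule whose error tends to zero.

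## I. Introduction

A many-body system driven out of equilibrium can become singular as a function of time. At a dynamical quantum phase transition (DQPT), the rate function of the overlap with the initial state is nonanalytic [1]. In free-fermion chains this happens when the amplitude of one momentum mode vanishes. Such zeros appear as phase vortices in the momentum–time plane [2], and dynamical vortices have been observed with cold atoms [3].

Most work on finite-rate protocols starts the clock after the ramp has ended [4–7]. The Hamiltonian is then constant, and a mode is critical when its excitation probability equals $1/2$. That setting has produced a critical sweep velocity for ramps across two critical points [5], exact zeros in finite chains [6], and additional critical modes caused by a pause at the critical point [7].

Much less is known about DQPTs *during* the ramp. Puškarov and Schuricht [8] observed them for slow ramps of the Ising chain. Cao and Tong [9] found numerically in the XY chain that they occur only after the critical point is passed, at unequal intervals and at different momenta. Using the adiabatic–impulse–adiabatic approximation, they attributed the absence of DQPTs in fast ramps to a lack of time after the crossing.

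To our knowledge, no exact criterion, critical times or counting law have been given for this regime. The mode amplitudes are known parabolic cylinder functions [10–12], but one needs their zeros as a complex order and the argument vary together. Zeros at real order are well studied [13], and complete inversion by finite chirped pulses has been explained asymptotically by interference [14]. Neither supplies the classification needed here.

In this paper we obtain that classification from a monotonicity argument. It solves the problem exactly for a polarized initial state. For every paramagnetic initial field, it also leads to proofs that the zeros follow the critical point and have distinct momenta. Finally, it shows that lack of time is only one of two obstructions: beyond a threshold speed, no extension of the ramp produces a DQPT.

Section II sets up the model. Section III treats the polarized initial state and Sec. IV a finite initial field. Section V concludes, and two appendices contain the asymptotic estimates.

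## II. Model

We use the periodic chain and the protocol of Ref. [9],

$$
H=-\frac12\sum_j\Big(\frac{1+\gamma}{2}\sigma^x_j\sigma^x_{j+1}+\frac{1-\gamma}{2}\sigma^y_j\sigma^y_{j+1}+h\sigma^z_j\Big),\qquad h(t)=h_f-\frac t\tau , \tag{1}
$$

with $\gamma>0$ and $t_i\le t\le0$. The chain starts in the ground state at $h_i>1$ and passes $h=1$ at $t_c=(h_f-1)\tau$. The state at a given field does not depend on where the ramp later stops. We may therefore study the *endless ramp* $h\to-\infty$. A ramp ending at $h_f$ contains those of its events that have $h>h_f$.

After the Jordan–Wigner and Fourier transformations, each momentum $0<k<\pi$ obeys [9,12]

$$
i\dot\psi_k=-\big[(h+\cos k)\sigma^z+\gamma\sin k\,\sigma^x\big]\psi_k , \tag{2}
$$

$$
\psi_k(t_i)=\begin{pmatrix}\cos\theta\\ \sin\theta\end{pmatrix},\qquad \tan2\theta=\frac{\gamma\sin k}{h_i+\cos k}\le\frac{\gamma}{\sqrt{h_i^2-1}}, \tag{3}
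$$

where $0\le\theta=\theta_k<\pi/4$. The mode amplitude and the rate function in the thermodynamic limit are

$$
G_k(t)=\psi_k(t_i)^\dagger\psi_k(t),\qquad \lambda(t)=-\frac1{2\pi}\int_0^\pi\ln|G_k(t)|^2\,dk . \tag{4}
$$

During the ramp $G$ is analytic in $(k,t)$, and $|G|=1$ at $k=0,\pi$. Thus $\lambda$ can be singular only when some $G_k$ vanishes.

We call a zero a *vortex* if $\mathrm{Im}(\partial_tG\,\overline{\partial_kG})\neq0$, and we call the sign of this quantity its orientation. The dynamical phase is smooth, so these are also vortices of the geometric phase used in Refs. [2,9].

Every vortex is a DQPT. Near a zero with $\partial_kG\ne0$, the amplitude is $k-k(t)$ times a nonvanishing analytic factor, where $k(t)$ is complex and analytic. Integrating $\ln|k-k(t)|^2$ shows that this zero contributes

$$
-|\mathrm{Im}\,k(t)|+\text{an analytic function} \tag{5}
$$

to $\lambda$. At a vortex, $\dot k=-\partial_tG/\partial_kG$ is not real, so Eq. (5) is a cusp. All such cusps have the same sign, so simultaneous vortices cannot cancel.

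Finally, define

$$
x=-\sqrt\tau\,(h+\cos k),\quad g=\gamma\sqrt\tau\sin k,\quad \mu=g^2,\quad \kappa=\gamma^2\tau,\quad L=\sqrt\tau\,(h_i+\cos k). \tag{6}
$$

Equation (2) becomes the Landau–Zener equation

$$
i\partial_x\psi=(x\sigma^z-g\sigma^x)\psi , \tag{7}
$$

with initial time $x=-L$. The mode has its avoided crossing at $x=0$.

## III. Loschmidt echo and dynamical vortices for a polarized initial state

For $h_i\to\infty$ the state is, up to a constant phase, the standard solution $(a,b)^T$ of Eq. (7) with $|a|\to1$ as $x\to-\infty$ [10,11]:

$$
a=e^{-\pi\mu/8}D_{-i\mu/2}(z),\qquad b=\frac{g}{\sqrt2}\,e^{i\pi/4-\pi\mu/8}D_{-1-i\mu/2}(z),\qquad z=-\sqrt2\,e^{i\pi/4}x . \tag{8}
$$

Here $D_\nu$ is the parabolic cylinder function. Up to the same phase, $G_k=a(x,\mu)$.

### A. Bloch vector before the crossing

For $s\ge0$ put $A=a(-s)$ and $B=b(-s)$. Write the Bloch vector at $x=-s$ as $(gX,gY,Z)$, so that

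$$
2\bar AB=g(X+iY),\qquad |A|^2-|B|^2=Z . \tag{9}
$$

Equation (7) gives

$$
\partial_sX=-2sY,\qquad \partial_sY=2sX-2Z,\qquad \partial_sZ=2\mu Y . \tag{10}
$$

For $s>0$ the solution is

$$
X=\int_0^\infty\frac{w(u)\,du}{1+u^2},\quad Y=\int_0^\infty\frac{u\,w(u)\,du}{1+u^2},\quad Z=s\int_0^\infty w(u)\,du,\qquad w=\frac{e^{-s^2u-\mu\arctan u}}{\sqrt{\pi u}} . \tag{11}
$$

Proper-time integrals of this type are familiar from the Dirac vacuum in a constant electric field, which obeys the same precession equation [15]. We claim no novelty for Eq. (11), and we verify it directly.

The first two equations in (10) follow by differentiating under the integral. For the third, use

$$
\partial_s\big(su^{-1/2}e^{-s^2u}\big)=2\,\partial_u\big(u^{1/2}e^{-s^2u}\big)
$$

and integrate by parts. The substitution $u=v^2/s^2$ shows that $X,Y\to0$ as $s\to\infty$, and that

$$
Z=\frac2{\sqrt\pi}\int_0^\infty e^{-v^2-\mu\arctan(v^2/s^2)}\,dv\;\longrightarrow\;1 . \tag{12}
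$$

The distance between two solutions of a precession equation is constant. This limit therefore identifies Eq. (11) with the Bloch vector of Eq. (8).

We will use four consequences, valid for $\mu>0$:

- $X$ and $Y$ are positive, so $A$ and $B$ never vanish.
- $\partial_sZ>0$ and $\partial_\mu Z<0$.
- At $s=0$, $Z$ takes the known value $c\equiv e^{-\pi\mu/2}$ [11].
- $|B|^2=(1-Z)/2\le\mu/(4s^2)$.

### B. Zeros of the survival amplitude

Since $A\neq0$, all zeros of $a$ have $x=s>0$. As functions of $s$, the spinors $(A,-B)^T$ and $(\bar B,\bar A)^T$ are orthonormal solutions of Eq. (7). Matching at $s=0$ gives

$$
\begin{pmatrix}a(s)\\ b(s)\end{pmatrix}=c\begin{pmatrix}A\\-B\end{pmatrix}+d\begin{pmatrix}\bar B\\ \bar A\end{pmatrix},\qquad d=2a(0)b(0),\quad |d|^2=1-c^2 . \tag{13}
$$

Hence

$$
a(s)=cA\,(1+F),\qquad F=\frac{d\bar B}{cA}\equiv e^{\Lambda+i\Phi}. \tag{14}
$$

At $s=0$ we have $F=2|b(0)|^2/c>0$, so we take $\Phi=0$ there. Equations (7) and (9) give

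$$
\partial_s\ln F=ig\Big(\frac BA+\frac{\bar A}{\bar B}\Big)=\frac{2i}{X-iY}.
$$

The modulus and phase of $F$ are therefore

$$
e^{2\Lambda}=(e^{\pi\mu}-1)\frac{1-Z}{1+Z},\qquad \Phi(s,\mu)=\int_0^s\frac{2X}{X^2+Y^2}\,ds' . \tag{15}
$$

The key fact is that all four partial derivatives have fixed signs for $s,\mu>0$:

$$
\Lambda_s<0,\qquad\Lambda_\mu>0,\qquad\Phi_s>0,\qquad\Phi_\mu>0 . \tag{16}
$$

The first three follow from Sec. III A. For the fourth, write

$$
\Phi_s=\frac{2}{X\,(1+\langle u\rangle^2)},
$$

where $\langle u\rangle=Y/X$ is the mean of $u$ in the probability density proportional to $w/(1+u^2)$. The factor $X$ decreases with $\mu$. So does $\langle u\rangle$, because

$$
\partial_\mu\langle u\rangle=-\mathrm{Cov}(u,\arctan u)<0 ,
$$

the covariance of two strictly increasing functions being positive. Thus $\Phi_s$ increases with $\mu$, and integration over $s$ gives $\Phi_\mu>0$. The same argument shows that $\Phi_s$ increases with $s$, so $\Phi\to\infty$ as $s\to\infty$.

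A zero of $a$ means that $\Lambda=0$ and $\Phi$ is an odd multiple of $\pi$. At fixed $s$, $\Lambda$ rises from $-\infty$ to $+\infty$ with $\mu$, so $\Lambda=0$ is a single curve $\mu=M(s)$. This curve starts at $M(0)=2\ln2/\pi$, where $c=1/2$. It increases strictly, and it is unbounded because $Z\to1$ at fixed $\mu$.

By Eq. (16), $\Phi$ increases strictly from $0$ to $\infty$ along the curve. It therefore meets each positive odd multiple of $\pi$ exactly once. At these points

$$
\mathrm{Im}(\partial_xa\,\overline{\partial_\mu a})=|cA|^2J,\qquad J\equiv\Phi_s\Lambda_\mu-\Lambda_s\Phi_\mu>0 . \tag{17}
$$

This proves the following.

**Result 1.** *For real $x$ and $\mu>0$, the amplitude $a(x,\mu)$ vanishes exactly at the points $(s_n,\mu_n)$, $n=1,2,\dots$, where $(s_n,\mu_n)$ is the unique solution of*

$$
Z(s,\mu)=1-2e^{-\pi\mu},\qquad \Phi(s,\mu)=(2n-1)\pi . \tag{18}
$$

*Both sequences increase strictly to infinity, with $s_1>0$ and $\mu_1>2\ln2/\pi$. All these zeros are nondegenerate and have the same orientation.*

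These numbers contain no parameter of the chain. Appendix A shows that, for large $n$,

$$
s_n^2\sim2\pi n,\qquad \mu_ne^{\pi\mu_n}\sim8\pi n . \tag{19}
$$

As a rough guide, inserting the adiabatic values $X\approx(s^2+\mu)^{-1/2}$, $Y\approx0$ and $Z\approx sX$ into Eq. (18) gives $s_1\approx1.35$ and $\mu_1\approx0.8$. These two estimates are uncontrolled and enter no proof.

### C. Critical times and the speed threshold

By Eq. (6), the zeros of $G_k$ are the solutions of $\kappa\sin^2k=\mu_n$ and $x=s_n$. At such a point

$$
\mathrm{Im}(\partial_tG\,\overline{\partial_kG})=2\gamma^2\sqrt\tau\,\sin k\cos k\;\mathrm{Im}(\partial_xa\,\overline{\partial_\mu a}).
$$

Every zero with $k\ne\pi/2$ is thus a vortex, with orientation $\mathrm{sgn}\cos k$.

A zero at $k=\pi/2$ occurs only when $\kappa=\mu_n$. If $\Delta t$ is the time measured from that zero, the complex root in Eq. (5) is

$$
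k(t)=\frac\pi2-\frac{\Delta t}{\tau}+\frac{\kappa}{\tau^{5/2}}\frac{\partial_\mu a}{\partial_xa}\,\Delta t^2+O(\Delta t^3).
$$

By Eq. (17), its imaginary part does not change sign. Hence $\lambda$ stays analytic, and this marginal zero is not a DQPT.

**Result 2.** *For the polarized initial state and any $\gamma,\tau>0$, the DQPTs of the endless ramp occur exactly at*

$$
h_n^\pm=\pm\sqrt{1-\frac{\mu_n}{\kappa}}-\frac{s_n}{\sqrt\tau},\qquad \cos k_n^\pm=\mp\sqrt{1-\frac{\mu_n}{\kappa}},\qquad t_n^\pm=t_c+\tau(1-h_n^\pm), \tag{20}
$$

*for those $n$ with $\mu_n<\kappa$. Each is a cusp of $\lambda$, and the two families have opposite orientations. A ramp ending at $h_f$ has a DQPT before its end if and only if $\kappa>\mu_1$ and $h_f<h_1^+$.*

The last statement holds because $h_1^+$ is the largest field in Eq. (20). Since $h_1^+$ increases with $\tau$, for $h_f<1$ the criterion is equivalent to $\tau>\tau_c$, where

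$$
\sqrt{\tau_c}=\begin{cases}\dfrac{s_1^2+\mu_1/\gamma^2}{\sqrt{s_1^2+(1-h_f^2)\mu_1/\gamma^2}-h_fs_1}, & h_f>-\gamma s_1/\sqrt{\mu_1},\\[3mm] \sqrt{\mu_1}/\gamma, & h_f\le-\gamma s_1/\sqrt{\mu_1}.\end{cases} \tag{21}
$$

For a ramp to zero field this is simply $\tau_c=s_1^2+\mu_1/\gamma^2$.

The first line of Eq. (21) makes the picture of Ref. [9] exact: a faster ramp must go further. The second line shows where that picture ends. For $\kappa\le\mu_1$, no final field is low enough.

Even above the threshold, the endless ramp contains only finitely many vortices. By Eq. (19), their number is

$$
2\,\#\{n:\mu_n<\kappa\}\sim\frac{\kappa\,e^{\pi\kappa}}{4\pi}\qquad(\kappa\to\infty). \tag{22}
$$

## IV. Loschmidt echo for a finite initial field

### A. Arbitrary quench time

Now let $1<h_i<\infty$. The Bloch vector precesses about the instantaneous ground-state direction $\mathbf e(x)\propto(g,0,-x)$. Precession preserves the angle to $\mathbf e$, so this angle changes by no more than the angle through which $\mathbf e$ turns. This is the two-level form of the bound of Ref. [16], which Ref. [17] used to exclude DQPTs after monotonic drives.

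Between $x=-L$ and $x=0$, the vector $\mathbf e$ turns through $\pi/2-2\theta$. The Bloch vector therefore stays within $\pi-4\theta$ of its initial direction, and $|G_k|\ge\sin2\theta>0$. Thus there is no zero with $x\le0$.

For $x=s\ge0$, expand $\psi_k=C_1(A,-B)^T+C_2(\bar B,\bar A)^T$. The coefficients are analytic in $k$, and $p_k=|C_1|^2$ is the excitation probability as $h\to-\infty$. Then

$$
G_k=C_1P+C_2Q,\qquad P=A\cos\theta-B\sin\theta,\qquad Q=\bar B\cos\theta+\bar A\sin\theta . \tag{23}
$$

Since $|P|^2+|Q|^2=|C_1|^2+|C_2|^2=1$, the two terms have equal modulus exactly when

$$
p_k=q_k(s),\qquad q_k(s)\equiv|Q|^2=\tfrac12\big(1-Z\cos2\theta+gX\sin2\theta\big). \tag{24}
$$

By Eq. (10),

$$
\partial_sq_k=-Y(\mu\cos2\theta+gs\sin2\theta)<0,
$$

and $q_k\to\sin^2\theta$ uniformly in $k$ as $s\to\infty$. Hence each momentum has at most one zero.

Next we bound the speed. Put $\vartheta_0=\arccos c$ and $\vartheta=\arccos Z\le\vartheta_0$. Equation (13) gives

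$$
|a(s)|\ge c|A|-|d||B|=\cos(\vartheta_0+\vartheta/2)\ge\cos(3\vartheta_0/2).
$$

The Bloch vector of $(a,b)^T$ thus has polar angle at most $3\vartheta_0$. Its angle to the Bloch vector of $\psi_k$ is constant in time. That angle is at most $2\theta$, by the turning bound on $(-\infty,-L]$. A zero requires $\psi_k$ to reach polar angle $\pi-2\theta$, and therefore

$$
3\arccos e^{-\pi\mu/2}+4\theta\ge\pi . \tag{25}
$$

By Eq. (3) and $\mu\le\kappa$, this fails for every $k$ if

$$
\kappa<\kappa_0\equiv-\frac2\pi\ln\cos\Big(\frac23\arctan\frac{\sqrt{h_i^2-1}}{\gamma}\Big). \tag{26}
$$

Finally, we decide whether the zeros ever stop. Equation (24) has a solution $s(k)>0$ precisely on the open set

$$
K=\{k:\ \sin^2\theta_k<p_k<q_k(0)\},
$$

and $s(k)$ is analytic there. At $k=0,\pi$ we have $p_k=1$ and $q_k=\theta_k=0$, so $K$ stays away from these two points.

Suppose first that $p_k>\sin^2\theta_k$ for all $k$. Then $s(k)$ is bounded, and infinitely many zeros would accumulate at a zero, which has $s>0$. The analytic function $k\mapsto G_k(s(k))$ would then vanish on a whole component of $K$. At an endpoint of that component $p_k=q_k(0)$, so $s(k)\to0$. This would give a zero at $x=0$, which is impossible.

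Suppose instead that $p_k=\sin^2\theta_k$ somewhere, and let $k_0$ be the smallest such momentum. Momenta just below $k_0$ lie in $K$, and $s(k)\to\infty$ as $k\uparrow k_0$. With $\rho=B/A$, $r=\tan\theta$ and $\Xi=-2\arg A$, write

$$
G_k=C_1P\,(1+F_k),\qquad F_k=\frac{C_2}{C_1}\,e^{i\Xi}\,\frac{r+\bar\rho}{1-r\rho}. \tag{27}
$$

Along $s(k)$ we have $|F_k|=1$. As $k\uparrow k_0$, both $C_2/C_1$ and $r$ have finite nonzero limits, $\rho\to0$, and $\Xi\to\infty$ by Eq. (A2). Hence $F_k=-1$ infinitely often.

**Result 3.** *For any $1<h_i<\infty$ and $\gamma,\tau>0$:*

1. *Every zero has $h<-\cos k$. In particular, it occurs after $t_c$.*
2. *Each momentum has at most one zero during the ramp.*
3. *If $\kappa<\kappa_0$, there is no zero during the ramp for any $h_f$.*
4. *The endless ramp has infinitely many zeros if and only if $p_k\le\sin^2\theta_k$ for some $k$.*

The first two statements prove the numerical observations of Ref. [9]. For the parameters used there, $h_i=10$ and $\gamma=0.8$, the third excludes DQPTs during every ramp with $\tau\le0.6$.

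Appendix A adds two facts for large $h_i$ at fixed $\gamma$. First, at fixed $\kappa\notin\{\mu_n\}$, the zeros are exactly the vortices of Result 2, displaced by $O(1/h_i)$. Second, the change from finitely to infinitely many zeros takes place within the window

$$
\kappa=\frac2\pi\ln\frac{2h_i}{\gamma}+O(h_i^{-2}). \tag{28}
$$

An endless ramp from a large field thus has three regimes as it is slowed down: no zeros, finitely many, and infinitely many.

### B. Slow quenches

For slow ramps, the argument of Sec. III B survives at finite $h_i$, uniformly over the whole endless ramp. Appendix B proves the following.

**Result 4.** *Fix $\gamma>0$ and $1<h_i<\infty$. For all sufficiently large $\tau$, every zero of the endless ramp is a vortex. The vortices form exactly two infinite sequences of opposite orientation, one near $k=\pi$ (upper signs below) and one near $k=0$ (lower signs).*

*For fixed $n$, the $n$th vortex of each sequence occurs a time $s_n\sqrt\tau+O(1)$ after the field passes $\pm1$.*

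*For fixed $h_f$, put $\delta=\pm1-h_f$. If $\delta\le0$, the sequence has no vortex during the ramp. If $\delta>0$, it has*

$$
N_\pm=\Big\lfloor\frac{\Theta_\pm}{2\pi}+\frac12+O\Big(\frac{\ln^2\tau}{\tau}\Big)\Big\rfloor \tag{29}
$$

*vortices, where*

$$
\Theta_\pm=\tau\delta^2+m\Big[\ln\big(\sqrt{2\tau}\,\delta\big)\mp\frac{\delta}{\gamma^2}\Big]+\frac\pi4-\arg\Gamma\Big(1+\frac{im}2\Big),\qquad m=\frac1\pi W\!\Big(\frac{4\pi\tau\delta^2(h_i\mp1)^2}{(h_i-h_f)^2}\Big). \tag{30}
$$

Here $W$ is the Lambert function, defined by $W(z)e^{W(z)}=z$, and $\arg\Gamma$ is the continuous branch that vanishes at $m=0$.

The early critical times are thus asymptotically universal multiples $s_n$ of the freeze-out time $\sqrt\tau$, independent of $\gamma$ and $h_i$. The leading count is $N_\pm\sim\tau\delta^2/2\pi$. It corresponds to one DQPT per time $\pi/\delta$, which explains why the spacing shrinks as the ramp proceeds.

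We can compare informally with Ref. [9], although $\tau=10$ is not guaranteed to lie in the asymptotic range. For $h_i=10$, $\gamma=0.8$ and $h_f=0.2,\,-0.2,\,-0.8$, the quantity $\Theta_+/2\pi+1/2$ is about $1.7$, $2.9$ and $5.7$. The reported numbers of peaks are $1$, $3$ and $5$. The first and last agree, and the middle value lies just below the step to $3$.

## V. Conclusion

DQPTs during a linear ramp are governed by one universal sequence, the zeros $(s_n,\mu_n)$ of the Landau–Zener survival amplitude. For a polarized initial state it gives all critical times and a necessary and sufficient condition for a DQPT. The condition has two parts: the ramp must be slow enough for some mode to exceed the coupling $\mu_1$, and long enough for the critical mode to pass $s_1$. Result 1 uses nothing specific to the XY chain, so it also locates the zeros of any two-band model whose diagonal term is swept linearly from infinity at fixed off-diagonal coupling.

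At finite initial field a speed threshold persists, each momentum is critical at most once, and slow ramps obey the counting rule (29). Two points remain open there. At intermediate $\tau$ we have not shown that every zero is a vortex, and the bound $\kappa_0$ is sufficient but is not claimed to be sharp.

## Appendix A: Expansions far from the crossing

**The ratio $\rho$ and the phase $\Xi$.** Put $y=s^{-2}$ and $\eta=\mu s^{-2}$, and substitute $u=yv^2$ in Eq. (11). This gives

$$
Z=\frac2{\sqrt\pi}\int_0^\infty E\,dv,\qquad s(X+iY)=\frac2{\sqrt\pi}\int_0^\infty\frac{E\,dv}{1-iyv^2},\qquad E=\exp\Big(-v^2-\eta\int_0^{v^2}\frac{d\xi}{1+y^2\xi^2}\Big).
$$

Every derivative of these integrands in $(y,\eta)$ is bounded by a polynomial in $v$ times $e^{-v^2}$. Both integrals are therefore smooth on the closed quadrant $y,\eta\ge0$. At $y=0$ both equal $(1+\eta)^{-1/2}$.

It follows that $R(y,\eta)=2s(X+iY)/(1+Z)$ is smooth, with $R(0,\eta)=2/(1+\sqrt{1+\eta})$. Equations (9) and (3) now give

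$$
\rho=\frac g{2s}R\Big(\frac1{s^2},\frac\mu{s^2}\Big),\qquad r=\frac g{2L}R\Big(0,\frac\mu{L^2}\Big). \tag{A1}
$$

By Eq. (7), $\partial_s\Xi=2s+2g\,\mathrm{Re}\,\rho$. The integration constant is fixed by $D_\nu(z)\sim z^\nu e^{-z^2/4}$ for $|\arg z|<3\pi/4$ [18]:

$$
\Xi(s,\mu)=s^2+\mu\ln(\sqrt2\,s)-\mu\int_s^\infty\Big[\mathrm{Re}\,R\Big(\frac1{u^2},\frac\mu{u^2}\Big)-1\Big]\frac{du}u . \tag{A2}
$$

For $1+\mu=O(s^2)$, the last term is $O((1+\mu)^2/s^2)$. The same bound holds after applying $s\partial_s$ or $\partial_\mu$.

The value $D_\nu(0)=2^{\nu/2}\sqrt\pi/\Gamma(\frac{1-\nu}2)$ and the duplication formula give

$$
d=\frac{\sqrt{\pi\mu}\;e^{i\pi/4-\pi\mu/4}}{\Gamma(1+i\mu/2)},\qquad \Phi=\Xi+\frac\pi4-\arg\Gamma\Big(1+\frac{i\mu}2\Big)-\arg\rho . \tag{A3}
$$

No multiple of $2\pi$ is missing. At $s=0$ and $\mu\to0$ we have $\Xi=0$ and $X=Y$, so $\arg\rho=\pi/4$ and both sides of the second equation vanish.

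**Proof of Eq. (19).** On the curve $\mu=M(s)$ we have $e^{-\pi\mu}=|B|^2$. Since $|B|$ increases with $\mu$ and $\mu\ge M(0)$, this is at least a constant times $s^{-2}$ for large $s$. Hence $\mu=O(\ln s)$. Equations (A1)–(A3) then give $\mu e^{\pi\mu}\sim4s^2$ and $\Phi=s^2+O(\ln^2s)$, which imply Eq. (19).

**Finite initial field.** Write $\psi_k=\alpha[(a,b)^T+\omega(-\bar b,\bar a)^T]$, where $|\alpha|^{-2}=1+|\omega|^2$. Equation (13) gives

$$
C_1=\alpha(c-\omega\bar d),\qquad C_2=\alpha(d+\omega c). \tag{A4}
$$

Matching at $x=-L$ and using Eq. (A1), we find

$$
\omega=e^{-i\Xi(L,\mu)}\frac{r-\rho(L)}{1+r\bar\rho(L)}=e^{-i\Xi(L,\mu)}\frac g{L^3}\,T\Big(\frac1{L^2},\frac\mu{L^2}\Big), \tag{A5}
$$

with $T$ smooth. The second argument, $\mu/L^2=\tan^22\theta$, is bounded. Thus $|\omega|=O(\sin\theta/L^2)$ for $L\ge1$.

**Stability of Result 2.** Let $h_i\to\infty$ at fixed $\tau$ and $\gamma$. Then $r$, $\omega$ and their $k$ derivatives are $O(1/h_i)$. Therefore

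$$
\frac{G_k}{\alpha\cos\theta}=a+rb+\omega(r\bar a-\bar b)=a+O(1/h_i),
$$

together with its first derivatives, on compact sets in $(k,s)$.

There are no zeros beyond a fixed value of $s$. Indeed, $\sqrt{q_k}\le\sqrt\kappa/(2s)+\sin\theta$, whereas $\sqrt{p_k}\to c\ge e^{-\pi\kappa/2}$ uniformly in $k$. If $\kappa\notin\{\mu_n\}$, all zeros of $a$ in the $(k,s)$ plane are nondegenerate. The implicit function theorem then shows that they persist, move by $O(1/h_i)$, and are the only zeros.

**Proof of Eq. (28).** By Result 3 we may assume $\kappa\ge\kappa_0$, so that $L^{-2}=O(h_i^{-2})$. By Eq. (A4), the condition $p_k\le\sin^2\theta$ becomes $c/\sin\theta\le1+O(h_i^{-2})$. Moreover,

$$
\min_k\frac c{\sin\theta}=\frac{2h_i}\gamma\,e^{-\pi\kappa/2}\,[1+O(h_i^{-2})].
$$

The lower bound follows from Eq. (3) and $\mu\le\kappa$, and the upper bound from $k=\pi/2$. Taking logarithms gives Eq. (28).

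## Appendix B: Vortices in a slow quench

Fix $h_i$ and $\gamma$, and put $\ell=\ln\tau$. Uniformly in $k$, $L$ is of order $\sqrt\tau$, $\sin\theta$ is of order $g/\sqrt\tau$, and $|\omega|=O(\sin\theta/\tau)$.

**Step 1: location of the zeros.** At a zero,

$$
\sin\theta<|Q|=|C_1|\le c+|\omega|,
$$

so $c>\frac12\sin\theta$ for large $\tau$. This forces $\mu=O(\ell)$. Thus $k$ is close to $\pi$ or $0$, and $\theta\to0$. Equation (25) then gives $\mu\ge2\ln2/\pi-o(1)>0.4$.

Near each end of the zone, use $\mu$ as a coordinate through $\cos k=\mp\sqrt{1-\mu/\kappa}$. There $c/\sin\theta$ decreases with $\mu$. All zeros near that end therefore lie in the strip

$$
s\ge0,\qquad 0.4\le\mu\le\mu_{\max},
$$

where $\mu_{\max}=O(\ell)$ is defined by $c=\frac12\sin\theta$.

In this strip $dL/d\mu=O(\tau^{-1/2})$, so $d\,\Xi(L,\mu)/d\mu=O(\ell)$. Equation (A5) gives $\omega/c=O(1/\tau)$ and $c^{-1}d\omega/d\mu=O(\ell/\tau)$. By Eqs. (27) and (A4),

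$$
F_k=F\,\frac{1+r/\bar\rho}{1-r\rho}\,e^{\epsilon(\mu)},\qquad \epsilon=O(1/\tau),\quad\epsilon'=O(\ell/\tau). \tag{B1}
$$

Write $F_k=e^{\tilde\Lambda+i\tilde\Phi}$, taking principal logarithms of $1+r/\bar\rho$ and $1-r\rho$, which have positive real parts. Define $\tilde J$ as in Eq. (17).

**Step 2: $\tilde\Lambda_\mu>0$ and $\tilde J>0$ wherever $\tilde\Lambda=0$.** At such a point $|C_1|=|Q|\ge|B|\cos\theta$, so $c\ge|B|/2$. Since $\mu\ge0.4$, $|B|$ is at least a constant times $1/(1+s)$. Hence $\mu=O(\ln(2+s))$, uniformly in $\tau$.

For large $s$, Eq. (A1) then gives

$$
\ln F_k=\ln\frac dc+i\,\Xi(s,\mu)+\ln\Big[\frac g2\Big(\frac1s+\frac1L\Big)\Big]+O\Big(\frac\mu{s^2}+\frac\ell\tau\Big). \tag{B2}
$$

The error obeys the same bound after applying $s\partial_s$ or $\partial_\mu$. Also $\partial_\mu\ln|d/c|>\pi/2$. So there is an $S$, independent of $\tau$, such that for $s\ge S$ and large $\tau$,

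$$
\tilde\Lambda_\mu\ge1,\qquad\tilde\Lambda_s=O(1/s),\qquad\tilde\Phi_s\ge s,\qquad\tilde\Phi_\mu=O(\ln s).
$$

After enlarging $S$ if necessary, these bounds give $\tilde J>0$.

For $s\le S$, the points lie in a fixed compact set. There Eq. (B1) gives $\ln F_k=\ln F+O(\tau^{-1/2})$, together with first derivatives. The strict inequalities $\Lambda_\mu>0$ and $J>0$ hold on this set, including at $s=0$, and so they persist for large $\tau$.

**Step 3: one sequence in each strip.** On the edge $\mu=0.4$, the monotonicity of $q_k$ gives

$$
|F_k(s)|\le|F_k(0)|=e^{0.2\pi}-1+o(1)<1 .
$$

On the edge $\mu=\mu_{\max}$ we have $|C_1|<\sin\theta<|Q|$, so $|F_k|>1$. By Step 2, each $s\ge0$ has exactly one $\mu$ with $\tilde\Lambda=0$. These points form a smooth curve whose slope is bounded uniformly in $\tau$.

Along this curve $d\tilde\Phi/ds=\tilde J/\tilde\Lambda_\mu>0$, and $\tilde\Phi$ runs from $O(\tau^{-1/2})$ to infinity. The zeros are therefore exactly the points with $\tilde\Phi=(2n-1)\pi$, $n\ge1$. Since $\tilde J>0$, they are vortices with orientation $\mathrm{sgn}\cos k$.

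The field

$$
h=\pm\sqrt{1-\mu/\kappa}-s/\sqrt\tau \tag{B3}
$$

decreases along the curve, because the slope is bounded. The vortices thus occur in the order of $n$. For fixed $n$, the implicit function theorem gives $(s,\mu)=(s_n,\mu_n)+O(\tau^{-1/2})$. Equation (B3) then gives the delay $\tau(\pm1-h)=s_n\sqrt\tau+O(1)$. In particular, no vortex of a sequence precedes its critical point.

**Step 4: the count.** For $\delta>0$, consider the point of the curve with $h=h_f$. Equation (B3) gives

$$
s^2=\tau\delta^2\mp\frac{\mu\delta}{\gamma^2}+O(\ell^2/\tau),\qquad L=\sqrt\tau\,(h_i\mp1)\,[1+O(\ell/\tau)].
$$

The real part of Eq. (B2) vanishes there, so

$$
\mu e^{\pi\mu}=\frac{4\tau\delta^2(h_i\mp1)^2}{(h_i-h_f)^2}\,[1+O(\ell/\tau)].
$$

Hence $\mu=m+O(\ell/\tau)$. The imaginary part of Eq. (B2), with Eqs. (A2) and (A3), gives $\tilde\Phi=\Theta_\pm+O(\ell^2/\tau)$. Counting the positive odd multiples of $\pi$ below this value gives Eq. (29).
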